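\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hx}{\mathcal{H}}

\begin{document}

\title[Dimension gaps for slices of the Sierpi\'nski gasket]{The size of the dimension gap for rational slices of the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a direction of rational slope $p/q$, typical slices of the Sierpi\'nski gasket miss Marstrand's value $\log3/\log2-1$. They are smaller for Lebesgue measure and larger for the projected natural measure. We show that both gaps are governed by the least number $w$ of signed binary digits in a multiple of $(p,q)$. The upper gap is at most $2e^{-w/1000}$, and exponential decay is best possible. The lower gap satisfies an exponential bound up to a factor $\log(p+q)$. Each gap tends to zero if and only if $w\to\infty$.
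\end{abstract}

\maketitle

\section{Introduction and Statements}

Let $\Delta$ be the Sierpi\'nski gasket with vertices $(0,0)$, $(1,0)$, $(\frac12,\frac{\sqrt3}2)$, and let $s=\log3/\log2$ be its dimension. Write $E_{\theta,y}$ for the intersection of $\Delta$ with the line of slope $\tan\theta$ through $(0,y)$. Projecting along these lines sends $\Delta$ to an interval $\Delta_\theta$, and the normalised $s$-dimensional Hausdorff measure on $\Delta$ to a measure $\nu_\theta$. By Marstrand's theorem \cite{Mar}, $\dim_HE_{\theta,y}=s-1$ for almost every $\theta$ and $\nu_\theta$-almost every $y$.

We call $\theta\in(0,\frac\pi3)$ \emph{rational} if
\[
\tan\theta=\frac{\sqrt3\,p}{2q+p}\qquad\text{with coprime integers }p,q\ge1,
\]
and we call $h=p+q$ its \emph{height}. For the right-angle gasket this is the slope $p/q$. Following work of Liu, Xi and Zhao \cite{LXZ} and of Manning and Simon \cite{MS} on the Sierpi\'nski carpet, B\'ar\'any, Ferguson and Simon proved that all these directions are exceptional.

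\begin{theorem}[{\cite[Theorem 1.4]{BFS}}]\label{tbfs}
For rational $\theta$, the Hausdorff and box dimensions of $E_{\theta,y}$ equal a constant $\alpha(\theta)$ for Lebesgue almost every $y\in\Delta_\theta$, and a constant $\beta(\theta)$ for $\nu_\theta$-almost every $y$. Moreover $\alpha(\theta)<s-1<\beta(\theta)$.
\end{theorem}

B\'ar\'any and Rams \cite{BR} extended the strict inequalities to a class of carpets. For the other $\theta\in(0,\frac\pi3)$, Hochman's theorem \cite{Ho} gives $\dim_H\nu_\theta=1$, and Shmerkin's \cite{Sh} bounds the upper box dimension of every slice by $s-1$. Jiang and Xi \cite{JX} have recently shown that for algebraic irrational slopes $\nu_\theta$ has an $L^2$ density and Lebesgue almost every slice has dimension $s-1$.

We are interested in the size of the two gaps
\[
g^-(\theta)=s-1-\alpha(\theta),\qquad g^+(\theta)=\beta(\theta)-(s-1).
\]
By \cite[Corollary 1.3]{BFS}, $g^+(\theta)=1-\dim_H\nu_\theta$. Hochman's theorem and lower semicontinuity of the dimension therefore give $g^+\to0$, with no rate, along rational directions converging to an irrational one. The recent solution of the exact overlaps conjecture \cite{OAI,KK} identifies $\dim_H\nu_\theta$ with an entropy rate, but does not estimate it.

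The relevant quantity turns out not to be the height. For an integer $m$, let $\omega(m)$ be the least number of terms in a representation $m=\sum\pm2^{i}$. A shortest representation has distinct exponents, and $\omega(2m)=\omega(m)$. Define the \emph{weight} of $\theta$ by
\[
w=w(\theta)=\min_{k\ge1}\bigl(\omega(kp)+\omega(kq)\bigr).
\]
Throughout, $C$ denotes a positive absolute constant which may change from line to line. Our main result is the following.

\begin{theorem}\label{tupper}
For every rational $\theta$,
\begin{enumerate}
\item $g^+(\theta)\le2e^{-w/1000}$,\label{i1}
\item $g^-(\theta)\le Ce^{-w/9000}\log h$,\label{i2}
\item $g^-(\theta)\le C\exp\bigl(-(\log w)^{1/3}\bigr)$.\label{i3}
\end{enumerate}
\end{theorem}

In the opposite direction, we make the strict inequalities of Theorem \ref{tbfs} quantitative.

\begin{theorem}\label{tlower}
For every rational $\theta$, both $g^-(\theta)$ and $g^+(\theta)$ are at least $\max\{e^{-Cw^2},h^{-C}\}$.
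\end{theorem}

For example, the slopes $1/2^n$ have weight $2$, so their gaps stay bounded away from zero although their heights tend to infinity.

\begin{cor}\label{cmain}
\leavevmode
\begin{enumerate}
\item Along any sequence of rational directions, the conditions $\alpha\to s-1$, $\beta\to s-1$ and $w\to\infty$ are equivalent.
\item For every $V\ge1$,
\[
e^{-CV}\le\sup\{g^+(\theta):w(\theta)\ge V\}\le2e^{-V/1000}.
\]
The lower bound also holds for $g^-$.
\item For every $\varepsilon>0$ and $Q\ge3$, at most $(\log Q)^{O_\varepsilon(1)}$ directions of height at most $Q$ have $g^-\ge\varepsilon$ or $g^+\ge\varepsilon$.
\item For every $\varepsilon>0$ there is $\delta>0$ such that $Q^{-C}\le g^\pm\le Q^{-\delta}$ for all but $O_\varepsilon(Q^\varepsilon)$ of the directions of height at most $Q$.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement is immediate from the two theorems. The minimum defining $w$ is attained at an odd $k$. If $h\le Q$ and $n=\lceil2\log_2Q\rceil$, then $(kp,kq)$ modulo $2^n$ determines $p/q$, because $pq'\equiv p'q\pmod{2^n}$ forces $pq'=p'q$. So at most $\sum_{i\le V}\binom{2n}{i}2^i$ directions have $h\le Q$ and $w\le V$.

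This number is at most $(4n+1)^V$, which gives (3). It is $O_\varepsilon(Q^\varepsilon)$ when $V$ is a small enough multiple of $\log Q$, which gives (4). As there are $\asymp Q^2$ directions of height at most $Q$, some direction has $w\ge V$ and $h\le e^{CV}$. This gives (2).
\end{proof}

Thus the exponential rate in Theorem \ref{tupper}(\ref{i1}) is optimal apart from the constant in the exponent. We have not been able to remove the factor $\log h$ from Theorem \ref{tupper}(\ref{i2}). By the count above, it can be absorbed into the exponential for all but $\exp(C(\log\log Q)^2)$ directions of height at most $Q$, when $Q$ is large.

The proofs use a description of $\alpha$ and $\beta$ by congruences. Put $\D=\{0,q,-p\}$ and
\[
Z_n(\xi)=\sum_{i=0}^{n-1}\xi_i2^i,\qquad N_n(z)=\sharp\{\xi\in\D^n:Z_n(\xi)\equiv z\bmod2^n\}.
\]
Unless stated otherwise, $\xi$ is uniform on $\D^n$ and $z$ is a $2$-adic integer with independent fair digits. Shannon entropy $H$ is measured in bits, and $L=\lceil\log_2h\rceil$.

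\begin{prop}\label{pcode}
We have
\[
\alpha(\theta)=\lim_{n\to\infty}\frac1n\E\log_2\sum_{u=-p}^{q-1}N_n(z-u),\qquad
\beta(\theta)=s-\lim_{n\to\infty}\frac1nH(Z_n\bmod2^n).
\]
Moreover, $N_n\ge1$ and $\alpha(\theta)\ge\frac1n\E\log_2N_n(z)$ for every $n\ge1$.
\end{prop}

Exactly two of $p,q,p+q$ are odd. Let $a$ be the larger of them, so $a\ge h/2$. Let $U$ be the sum of two independent uniform variables on $\{0,\dots,\frac{a-1}2\}$, and set
\[
G_n(z)=\Bigl(\frac23\Bigr)^n\sum_{u=0}^{a-1}\Pb(U=u)N_n(z-u).
\]
This is the density of $Z_n+U$ modulo $2^n$, with $U$ independent of $\xi$. Our central estimate is the following.

\begin{prop}\label{pvar}
With $F=e^{-w/1000}$, for every $n\ge1$,
\[
\E\,(G_n(z)-1)^2\le C\bigl(e^{(n+L+2)F}-1\bigr).
\]
\end{prop}

Estimating Fourier coefficients of self-similar measures through the digits of the frequency is a standard device; see \cite{VY}, and \cite{JX} for signed digits in an $L^2$ estimate. Here it is combined with a count of vanishing sums of powers of two that is uniform in $p$ and $q$ (Lemma \ref{lcluster}).

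Sections \ref{scode} and \ref{svar} prove the two propositions. Theorem \ref{tupper} is proved in Section \ref{supper} and Theorem \ref{tlower} in Section \ref{slower}.

\section{Proof of Proposition \ref{pcode}}\label{scode}

Up to relabelling, the matrices of \cite{BFS} are indexed by $\{-p,\dots,q-1\}$ and have entries
\[
(A_\epsilon)_{u',u}=\sharp\{\xi\in\D:u+\xi=2u'+\epsilon\},\qquad\epsilon=0,1.
\]
Let $\underline e=(1,\dots,1)$, and let $\underline p$ be the probability vector with $(A_0+A_1)\underline p=3\underline p$. By \cite[Proposition 1.7]{BFS},
\[
\alpha=\lim\frac1n\sum2^{-n}\log_2(\underline eA\underline e),\qquad
\beta=\lim\frac1n\sum3^{-n}(\underline eA\underline p)\log_2(\underline eA\underline p),
\]
where the sums run over the $2^n$ products $A=A_{\epsilon_1}\cdots A_{\epsilon_n}$.

The column of $A$ with index $u$ has sum $N_n(z-u)$, where $z=\sum\epsilon_i2^{n-i}$. This gives the formula for $\alpha$. It also shows that $3^{-n}\underline eA\underline p$ is the law of $Z_n+U'$ modulo $2^n$, where $U'$ is independent with law $\underline p$. Adding $U'$ changes the entropy by at most $\log_2h$, and the formula for $\beta$ follows.

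Since $\D$ contains both parities, $N_n\ge1$. Furthermore,
\[
N_{n+m}(z)=\sum_{\xi:\,Z_n(\xi)\equiv z\bmod 2^n}N_m\bigl(2^{-n}(z-Z_n(\xi))\bigr).
\]
Given $z$ modulo $2^n$, each argument on the right is uniform modulo $2^m$. By concavity of the logarithm, $\E\log_2N_n$ is superadditive. Hence $\frac1n\E\log_2N_n$ is at most its limit, which is at most $\alpha$.\qed

\section{Proof of Proposition \ref{pvar}}\label{svar}

We work in the plane $\{v\in\R^3:v_1+v_2+v_3=0\}$ with the norm $|v|=\max|v_i|$. Its integer points form a triangular lattice $\Lat$. Let $\Hx$ be the set of the six lattice vectors of norm $1$. Each non-zero class of $\Lat/2\Lat$ contains exactly two of them, and these are opposite. The linear form $\ell(v)=qv_1-pv_2$ takes the values $\pm p,\pm q,\pm(p+q)$ on $\Hx$, and its kernel in $\Lat$ is generated by $c_*=(p,q,-p-q)$.

A \emph{word} is a finitely supported sequence $d=(d_i)_{i\in\Z}$ in $\Hx\cup\{0\}$. We write $\sharp d$ for the size of its support and $[d]=\sum2^id_i$ for its value. Its \emph{valuation} is the $2$-adic valuation of $\ell([d])$, and $d$ is \emph{null} if $\ell([d])=0$. A non-zero word has non-zero value, since its lowest non-zero digit is not in $2\Lat$. After a translation, a non-zero null word therefore has value $kc_*$ with $k\in\Z\setminus\{0\}$. The first two coordinates give
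\begin{equation}\label{enull}
\sharp d\ge w/2\qquad\text{for every non-zero null word }d.
\end{equation}
Fix $\kappa=0.0998$. The first lemma is a tree count of the kind used in cluster expansions.

\begin{lemma}\label{lcluster}
The sum of $\kappa^{\sharp d}$ over the non-zero null words supported in $[0,n)$ is at most $e^{nF}-1$.
\end{lemma}

\begin{proof}
Define \emph{clusters} recursively. A word with $\sharp d=1$ is a cluster, and so is the sum of two clusters with disjoint supports and the same finite valuation. Let $S_m$ be the sum of $10^{-\sharp d}$ over the translation classes of clusters with $\sharp d\le m$. Then $S_1=0.6$.

A cluster with $2\le\sharp d\le m+1$ is a translate of the sum of an unordered pair of disjointly supported clusters of valuation $0$, each of size at most $m$. Every translation class has at most one member of valuation $0$. Among the six one-digit words of valuation $0$, four share one support and the remaining two share another. Therefore
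\[
S_{m+1}\le0.6+\tfrac12\bigl(S_m^2-0.4^2-0.2^2\bigr)=\tfrac12(1+S_m^2).
\]
By induction $S_m\le1$ for all $m$. By \eqref{enull}, the sum of $\kappa^{\sharp\gamma}$ over the null clusters $\gamma$ supported in $[0,n)$ is then at most $n\cdot0.998^{w/2}\le nF$.

Split a null word into as few disjointly supported clusters as possible. The parts that are not null have distinct valuations, since otherwise two could be merged. Their sum is null, so there are no such parts. The required sum is thus at most $\prod_\gamma(1+\kappa^{\sharp\gamma})-1\le e^{nF}-1$.
\end{proof}

Next we compare Fourier coefficients with sums over words. Put
\[
W(v)=1-\frac49\sum_{i=1}^3\sin^2\pi v_i=\frac19\Bigl(1+8\prod_{i=1}^3\cos\pi v_i\Bigr).
\]
Then $|\E e^{2\pi it\xi_0}|^2=W(tc_*)$, and so
\begin{equation}\label{efourier}
\bigl|\E e^{2\pi ikZ_n/2^n}\bigr|^2=\prod_{j=1}^nW(2^{-j}kc_*).
\end{equation}
For $c\in\Lat$, let $\mathcal R_n(c)$ be the set of words supported in $[0,n)$ with $[d]\equiv c$ modulo $2^n\Lat$.

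\begin{lemma}\label{ldom}
For all $c\in\Lat$ and $n\ge1$,
\[
\prod_{j=1}^nW(2^{-j}c)\le C\sum_{d\in\mathcal R_n(c)}\kappa^{\sharp d}.
\]
\end{lemma}

The proof of Lemma \ref{lcluster} needs $\kappa<1/10$, so the numerical constants matter here. We estimate the two sides in separate lemmas. Let $\|x\|$ be the distance from $x$ to $\Z$, and define the $\Lat$-periodic functions
\begin{gather*}
P(v)=\sum_i\|v_i\|,\qquad R(v)=\frac12\sum_i\|v_i\|^2,\qquad K(v)=\sum_i(4\|v_i\|-1)_+,\\
J(v)=(1-2P(2v))_+-(1-4P(v))_+.
\end{gather*}
Since $P(2v)\le2P(v)$, we have $J\ge0$. Checking one coordinate at a time gives
\begin{equation}\label{ecob}
K(v)=2P(v)-P(2v)=8R(v)-2R(2v).
\end{equation}

Let $\lambda_0\ge\lambda_1\ge\lambda_2$ be the barycentric coordinates of $v$ in a lattice triangle containing it. Up to sign, permutation of coordinates and translation by $\Lat$, we have $v=(\lambda_1,\lambda_2,\lambda_0-1)$. The lattice points $u$ with $|v-u|<1$ are vertices of this triangle, and the barycentric coordinate at such a vertex is $1-|v-u|$. In particular $P(v)=\min\{1,2\operatorname{dist}(v,\Lat)\}$.

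\begin{lemma}\label{ljensen}
For all $c\in\Lat$ and $n\ge1$,
\[
\log\sum_{d\in\mathcal R_n(c)}\kappa^{\sharp d}\ge\sum_{j=1}^n\Bigl(\log(2\kappa)P(2^{-j}c)+0.3J(2^{-j}c)\Bigr)-C.
\]
\end{lemma}

\begin{proof}
Let $M(d)$ and $M'(d)$ count the occurrences in $d_0\dots d_{n-1}$ of the patterns $(e,0,0)$ and $(-e,e,0)$ respectively, with $e\in\Hx$. These patterns have the same value. Consider the Markov kernel on $\mathcal R_n(c)$ which replaces each $(e,0,0)$ by $(-e,e,0)$, independently with probability $1/4$.

Given $d$, undo this replacement at any $k$ of its $M'(d)$ occurrences of $(-e,e,0)$, which are disjoint. The resulting word has $\sharp d-k$ non-zero digits and at most $M(d)+k$ occurrences of $(e,0,0)$. The kernel takes it to $d$ with probability at least $4^{-k}(3/4)^{M(d)}$. Different choices give different words, and the kernel preserves total mass. As $1+1/(4\kappa)\ge7/2$, we obtain
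\begin{equation}\label{etransfer}
\sum_{d\in\mathcal R_n(c)}\kappa^{\sharp d}\ge\sum_{d\in\mathcal R_n(c)}\kappa^{\sharp d}(7/2)^{M'(d)}(3/4)^{M(d)}.
\end{equation}

Now choose $d$ at random, starting from $r_0=c$. If $r_j\in2\Lat$, put $d_j=0$. Otherwise choose $d_j$ by a fair coin from the two elements of $\Hx$ congruent to $r_j$ modulo $2\Lat$. Put $r_{j+1}=(r_j-d_j)/2$. Each $d\in\mathcal R_n(c)$ arises with probability $2^{-\sharp d}$.

We have $\E r_j=2^{-j}c$ and $|r_j-2^{-j}c|<1$. By uniqueness of barycentric coordinates, $\Pb(r_j=u)=(1-|2^{-j}c-u|)_+$. Hence, for $1\le m\le j$,
\[
\Pb(d_{j-m}=\dots=d_{j-1}=0)=\Pb(r_{j-m}\in2^m\Lat)=\bigl(1-2^{m-1}P(2^{-j}c)\bigr)_+.
\]
Take $m=1$, and then the difference of the cases $m=2$ and $m=3$. After a shift of the summation index in the latter, we get
\[
\E\,\sharp d=\sum_{j=1}^nP(2^{-j}c),\qquad\E M=\sum_{j=1}^nJ(2^{-j}c)+O(1).
\]
Either pattern can start at $j$ only if $r_j\equiv e$ modulo $8\Lat$, and in that case their conditional probabilities are $1/2$ and $1/4$. Thus $\E M'=\frac12\E M$.

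The right side of \eqref{etransfer} equals $\E[(2\kappa)^{\sharp d}(7/2)^{M'}(3/4)^M]$. Jensen's inequality completes the proof, since $\frac12\log\frac72+\log\frac34>0.3$.
\end{proof}

\begin{lemma}\label{lpoint}
With $\sigma=8\pi^2/9$, we have $-\log W\ge\sigma R+0.15(K-2J)$ everywhere.
\end{lemma}

\begin{proof}
Suppose first that $\lambda_0\le\frac12$. Then $9W=1-8\prod\cos\pi\lambda_i\le1$. Put $\mu=\min\{\lambda_2,\frac14\}$. We have $P(v)=1$ and $P(2v)=4\mu$, so
\[
K-2J=2-4\mu-2(1-8\mu)_+\le12\mu.
\]
Summing the inequalities $(\lambda_i-\mu)(\lambda_i-\frac12)\le0$ gives $R\le(1-\mu)/4$. The claim follows from $1.8<\sigma/4<\log9$.

In the remaining case we may take $v=(x,y,-x-y)$ with $x\ge y\ge0$ and $x+y\le\frac12$. Then $R=x^2+xy+y^2=r^2$ with $0\le r\le\frac12$. The numbers $x+y,-x,-y$ are the roots of $t^3=r^2t+xy(x+y)$. By the resulting recursion their power sums are non-negative, and the $2k$-th is at least $2r^{2k}$. The even function $-\log\cos$ has non-negative Taylor coefficients, so $\prod\cos\pi v_i\le\cos^2\pi r$. Therefore
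\[
-\log W-\sigma R\ge X(r):=-\log\frac{5+4\cos2\pi r}9-\sigma r^2.
\]

If $x\le\frac14$, then $K=(4(x+y)-1)_+\le(8r/\sqrt3-1)_+$. If $x\ge\frac14$, then $K=8x+4y-2\le8r-2$. In the latter case we also have $K\le4x$, $J=(8x-3)_+$ and $r^2\le\frac14-x(\frac12-x)$, whence
\[
K-2J\le\min\{4x,6-12x\}\le32x(\tfrac12-x)\le8-32r^2.
\]
Since $r\ge0.45$ implies $x\ge\frac14$, it suffices to prove
\begin{align}
X(r)&\ge0.15\max\{0,\,8r/\sqrt3-1,\,8r-2\}&&(0\le r\le0.45),\label{eX1}\\
X(r)&\ge0.15(8-32r^2)&&(0.45\le r\le0.5).\label{eX2}
\end{align}

With $t=\cos2\pi r$,
\[
X''(r)=16\pi^2\Bigl(\frac{4+5t}{(5+4t)^2}-\frac19\Bigr)=\frac{16\pi^2(1-t)(11+16t)}{9(5+4t)^2}.
\]
So $X$ is convex on $[0,r_0]$ and concave on $[r_0,\frac12]$, for some $r_0\in(\frac13,0.45)$. We have $X(0)=X'(0)=0$ and
\begin{align*}
X(\tfrac14)&=\log\tfrac95-\tfrac{\pi^2}{18}=0.0394\ldots,&X'(\tfrac14)&=\tfrac{8\pi}5-\tfrac{4\pi^2}9=0.6400\ldots,\\
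X(\tfrac13)&=\log3-\tfrac{8\pi^2}{81}=0.1238\ldots,&X'(\tfrac13)&=\tfrac{4\pi}{\sqrt3}-\tfrac{16\pi^2}{27}=1.4065\ldots,\\
X(0.45)&=0.241\ldots,&X(\tfrac12)&=\log9-\tfrac{2\pi^2}9=0.0039\ldots.
\end{align*}
The tangent at $\frac14$ lies above $0.15(8r/\sqrt3-1)$ on $[0,\frac12]$. The tangent at $\frac13$ lies above $0.15(8r-2)$ for $r\ge\frac14$. Together with the tangent at $0$, this proves \eqref{eX1} on $[0,r_0]$. On $[r_0,0.45]$ the maximum is $8r-2$, and \eqref{eX1} follows from concavity and $X(0.45)>0.24$.

On $[0.45,0.5]$ we have $4+5t<0$, so $X''<-17$. The difference of the two sides of \eqref{eX2} is therefore concave, and it is positive at both endpoints.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ldom}]
Take all sums over the points $2^{-j}c$, $1\le j\le n$. By \eqref{ecob}, both $\sum K$ and $6\sum R$ equal $\sum P+O(1)$. Lemma \ref{lpoint} then gives
\[
\sum\log W\le-\Bigl(\frac{4\pi^2}{27}+0.15\Bigr)\sum P+0.3\sum J+C.
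\]
Since $-\log(2\kappa)<1.612<\frac{4\pi^2}{27}+0.15$, the result follows from Lemma \ref{ljensen}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pvar}]
For $-2^{n-1}<k\le2^{n-1}$ put $y_k=h|k|2^{-n}$. The usual bound for a geometric sum and $a\ge h/2$ give $|\E e^{2\pi ikU/2^n}|^2\le C(1+y_k)^{-4}$. By Parseval's identity, \eqref{efourier} and Lemma \ref{ldom},
\[
\E(G_n-1)^2\le C\sum_{k\ne0}\ \sum_{d\in\mathcal R_n(kc_*)}(1+y_k)^{-4}\kappa^{\sharp d}.
\]
For such a word $d$, the remainder $r=2^{-n}(kc_*-[d])\in\Lat$ satisfies $|r|-1<y_k$. Each further division step $r\mapsto r'=(r-d_j)/2$ gives $|r'|-1\le(|r|-1)/2$. Once $|r|\le1$, one more digit makes the remainder zero.

So, using at most $\log_2(1+y_k)+2\le L+2$ further places, we can extend $d$ to a word $d'$ with $[d']=kc_*$. This is a non-zero null word, and it determines $(k,d)$. As $\kappa>1/16$, we have $(1+y_k)^{-4}\kappa^{\sharp d}\le C\kappa^{\sharp d'}$. Now apply Lemma \ref{lcluster}.
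\end{proof}

\section{Proof of Theorem \ref{tupper}}\label{supper}

\begin{proof}[Proof of Theorem \ref{tupper}(\ref{i1})]
By Jensen's inequality and Proposition \ref{pvar},
\[
n-H(Z_n+U\bmod2^n)=\E\,G_n\log_2G_n\le\log_2\E\,G_n^2\le\frac{nF}{\log2}+O(L).
\]
Adding $U$ changes the entropy by at most $L$. Proposition \ref{pcode} gives $g^+\le F/\log2\le2F$.
\end{proof}

For the rest of this section we translate $\D$, and reflect it if necessary, so that
\[
\D=\{0,a,b\},\qquad b\text{ even},\quad|b|\le h,\quad\gcd(a,b)=1.
\]
This changes neither the law of $N_n(z)$ nor that of $G_n(z)$. Call $\xi\in\D^n$ \emph{admissible} if $Z_n(\xi)\equiv z$ modulo $2^n$, and let
\[
B_n=\{Z_n(\xi)\bmod a:\xi\in\D^n\text{ is admissible}\}.
\]
An admissible $\xi\in\D^n$ extends by $a$ for one value of the $n$-th digit of $z$, and by both $0$ and $b$ for the other value. In particular $B_n\subset B_{n+1}$. The next lemma is a quantitative relative of \cite[Proposition 3.2]{BFS}.

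\begin{lemma}\label{lfill}
For every $m\ge1$, $\Pb(B_m\ne\Z/a\Z)\le CL^3/m$.
\end{lemma}

\begin{proof}
Condition on $z$ modulo $2^n$, and suppose that $B=B_n$ has density $x<1$. The function $t\mapsto\sharp((B+t)\setminus B)$ is subadditive on $\Z/a\Z$ and has mean $ax(1-x)$. Every residue is a subset sum of the numbers $b2^j$, $n\le j<n+L$. So for one such $j$, at least $ax(1-x)/L$ residues $t\in B$ satisfy $t+b2^j\notin B$.

Given $z$ modulo $2^j$, represent each of these residues by an admissible sequence of length $j$. For one of the two values of the $j$-th digit of $z$, at least half of these sequences extend by $b$. Thus, with probability at least $1/2$, the density of $B_{n+L}$ is at least $x+x(1-x)/(2L)$.

Such a step multiplies $x/(1-x)$ by at least $1+1/(2L)$. Initially $x=1/a$, so $CL^2$ such steps fill the group. The expected time needed is at most $CL^3$, and Markov's inequality applies.
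\end{proof}

\begin{proof}[Proof of Theorem \ref{tupper}(\ref{i2})]
Put $m=\lceil F^{-1/3}\rceil$ and $n=m^2$. We claim that $g^-\le CL^3/m$. As $g^-\le1$, we may assume $m\ge2L^3$. Write $z=z'+4^mz''$ with $0\le z'<4^m$. Outside an event of probability at most $CL^3/m$, we have $B_m=\Z/a\Z$ and $h2^m<z'<4^m-h2^m$. Suppose that both hold.

Extend each admissible sequence of length $m$ to an admissible one of length $2m$, using only the digits $0$ and $a$. The resulting values of $Z_{2m}$ cover all residues modulo $a$. They lie in $[-h2^m,a4^m+h2^m]$ and are congruent to $z'$ modulo $4^m$. Hence they are exactly the numbers $z'+4^mu$ with $0\le u<a$. Consequently
\[
N_{2m+n}(z)\ge\sum_{u=0}^{a-1}N_n(z''-u)\ge(3/2)^nG_n(z'').
\]
By Proposition \ref{pvar} and Chebyshev's inequality, $\Pb(G_n(z'')<\frac12)\le C/m$. Proposition \ref{pcode} now gives
\[
\alpha\ge\Bigl(1-\frac{CL^3}m\Bigr)\frac{n(s-1)-1}{n+2m},
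\]
which proves the claim. Finally, $g^-\le\min\{1,CL^3F^{1/3}\}\le CLF^{1/9}$.
\end{proof}

To prove part (\ref{i3}) we alter a small proportion of the digits $\xi_i$ so that $Z_n$ becomes exactly uniform modulo $2^n$. Give each $i\in\Z$ an independent \emph{type} $1$, $2$ or $3$, with probabilities $\frac23,\frac16,\frac16$. Given the types, choose independent digits $\zeta_i$ whose probabilities on $(0,a,b)$ are
\[
(\tfrac14,\tfrac12,\tfrac14),\qquad(\tfrac12,0,\tfrac12),\qquad(1,0,0)
\]
respectively. The entropy of $\zeta_i$ given its type is $7/6$.

For finite $T\subset\Z$ put $Y_T=\sum_{i\in T}\zeta_i2^i$, and let $Y_{T,n}=\lfloor2^{-n}Y_T\rfloor\bmod2$ be its $n$-th digit. Define the \emph{bias}
\[
u(T,n)=\E\,\Bigl|\E\bigl[(-1)^{Y_{T,n}}\bigm|(Y_{T,j})_{j<n},\text{ types}\bigr]\Bigr|.
\]
It is invariant under translating $T$ and $n$ together. For disjoint $T$ and $T'$,
\begin{equation}\label{ebias}
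u(T\cup T',n)\le u(T,n)\,u(T',n).
\end{equation}
Indeed, given the types and the lower digits of both summands, the carry is known and the two $n$-th digits are independent. Their conditional biases multiply, and these biases are independent random variables. Removing part of the conditioning can only decrease the mean bias.

The next lemma follows the strategy of the proof of the exact overlaps conjecture \cite{OAI} (see also \cite{KK}). Surplus entropy must appear at some further scales, a sumset count controls those scales, and disjoint blocks contribute independently. We use sets with small boundary in place of intervals, so that only the weight enters.

\begin{lemma}\label{lbias}
There is an absolute constant $c_0>0$ such that, if $w$ is large enough, then
\[
\limsup_{n\to\infty}u(\{0,\dots,n-1\},n)\le\exp\bigl(-c_0\sqrt{\log w/\log\log w}\bigr).
\]
\end{lemma}

\begin{proof}
Put $\eta=1/(12\log_2w)$. We first show that there is an absolute $\rho<1$ with the following property. If $0,1\in A\subset\Z$, $0<\sharp T<w/2$ and $\sharp(T+A)\le(1+\eta)\sharp T$, then
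\begin{equation}\label{eout}
u(T,n)\le\rho\quad\text{for some }n\notin T+A.
\end{equation}

The non-zero differences of elements of $\D$ belong to $\ell(\Hx)$. So by \eqref{enull}, $Y_T$ determines $(\zeta_i)_{i\in T}$. The entropies
\[
e_n=H\bigl(Y_{T,n}\mid(Y_{T,j})_{j<n},\text{ types}\bigr)\le1
\]
therefore sum to $\frac76\sharp T$. Those with $n\notin T+A$ sum to at least $\frac1{12}\sharp T$.

If $e_n>0$, then $n$ is the $2$-adic valuation of a difference of two values of $Y_T$. Suppose there were $k=5\sharp T$ such differences with distinct valuations. Their $2^k$ subset sums would be distinct. Now $T$ has $\sharp((T+1)\setminus T)\le\eta\sharp T$ maximal intervals $I$. Every subset sum has the form $\sum_I2^{\min I}(ax_I+by_I)$, with integers $|x_I|,|y_I|\le k2^{\sharp I}$. Hence
\[
2^{5\sharp T}\le4^{\sharp T}(3k)^{2\eta\sharp T}\le2^{3\sharp T},
\]
a contradiction. Thus $e_n\ge1/60$ for some $n\notin T+A$. By concavity, $e_n$ is at most the entropy of a coin with bias $u(T,n)$. This proves \eqref{eout}.

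Let $M=\lceil12\log_2^2w\rceil+1$ and $n_1=1$. Given integers $n_1,\dots,n_j$, put
\[
\Gamma_j(t)=\Bigl\{\sum_{i\le j}k_in_i:k_i\in\Z,\ \sum_{i\le j}|k_i|\le t\Bigr\},\qquad A_j=\Gamma_j(M^{j-1}).
\]
Assume $(3M^j)^j<w/2$, so that $\sharp\Gamma_j(M^j)<w/2$. Since $(1+\eta)^{M-1}\ge w$, one of the sets $T=\Gamma_j(iM^{j-1})$, $1\le i<M$, satisfies $\sharp(T+A_j)\le(1+\eta)\sharp T$. Let $n_{j+1}$ be the integer supplied by \eqref{eout}, and put $T_j=T-n_{j+1}$. As $A_j$ is symmetric,
\[
T_j\subset A_{j+1}\setminus A_j,\qquad u(T_j,0)\le\rho.
\]

The construction runs for $r\ge C^{-1}\sqrt{\log w/\log\log w}$ steps. The sets $T_j$ are disjoint and avoid $0$, so by \eqref{ebias} their union has bias at most $\rho^r$ at $0$. Its positive elements do not affect this bias and may be deleted. For large $n$, the translate by $n$ of what remains lies in $\{0,\dots,n-1\}$. Another application of \eqref{ebias} finishes the proof.
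\end{proof}

\begin{proof}[Proof of Theorem \ref{tupper}(\ref{i3})]
We may assume that $w$ is large. Let $Y_n=\sum_{0\le i<n}\zeta_i2^i$, and let $\chi_n$ be its $n$-th digit. Attach independent auxiliary random variables to each site. Let $\mathcal F_n$ be generated by $Y_n\bmod2^n$ and by the types and auxiliary variables at the sites $0,\dots,n-1$. These $\sigma$-algebras increase. The variable $u_n=|\E[(-1)^{\chi_n}\mid\mathcal F_n]|$ has mean $u(\{0,\dots,n-1\},n)$.

At a site $n$ of type $1$ or $2$, put $\xi_n'=\xi_n=\zeta_n$. At a site of type $3$, use the auxiliary variables as follows. Choose $\xi_n$ uniformly from $\{0,b\}$. If $\chi_n$ takes its likelier value given $\mathcal F_n$, put $\xi_n'=a$ with probability $2u_n/(1+u_n)$. In all other cases put $\xi_n'=\xi_n$. The $\xi_n$ are then independent and uniform on $\D$, and
\[
\delta_n:=\Pb(\xi'_n\ne\xi_n)=\tfrac16\E u_n.
\]

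At a site of type $3$ we have $Y_{n+1}=Y_n$, so $\mathcal F_{n+1}$ reveals $\chi_n$. It follows that $Z_n(\xi')-Y_n$ is $\mathcal F_n$-measurable, and hence so is $Z_n(\xi')\bmod 2^n$. The $n$-th digit of $Z_{n+1}(\xi')$ is therefore $\chi_n+\xi'_n$ plus an $\mathcal F_n$-measurable term, modulo $2$. Given $\mathcal F_n$, the probability that $\chi_n+\xi_n'$ is congruent to the likelier value of $\chi_n$ is
\[
\frac23\cdot\frac12+\frac16\cdot\frac{1+u_n}2+\frac16\cdot\frac{1-u_n}2=\frac12.
\]
So $Z_n(\xi')$ is uniform modulo $2^n$.

Given that this residue is $z$, there are at most $N_n(z)$ possibilities for $(\xi'_0,\dots,\xi'_{n-1})$. Fano's inequality gives $H(\xi_i\mid\xi'_i)\le C\sqrt{\delta_i}$. Therefore
\[
\E\log_2N_n(z)\ge H(\xi'_0,\dots,\xi'_{n-1})-n\ge n(s-1)-C\sum_{i<n}\sqrt{\delta_i}.
\]
The result follows from Proposition \ref{pcode} and Lemma \ref{lbias}.
\end{proof}

\section{Proof of Theorem \ref{tlower}}\label{slower}

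We return to $\D=\{0,q,-p\}$. As in Erd\H os's argument for Bernoulli convolutions \cite{Er}, the gaps come from Fourier coefficients that do not tend to zero.

\begin{lemma}\label{lgap}
Let $k\ge1$, $\varepsilon=\prod_{j\ge1}W(2^{-j}kc_*)^{1/2}$ and $D=\sum_{j\ge1}P(2^{-j}kc_*)$. If $\varepsilon>0$, then $g^\pm\ge\varepsilon^2/(160D^2)$.
\end{lemma}

\begin{proof}
Doubling $k$ changes neither $\varepsilon$ nor $D$. We may therefore assume that $k$ is odd, and then $D\ge1$. By \eqref{efourier} there are complex numbers $\varphi_j$ of modulus one such that
\[
S(z)=\sum_{j=1}^n\operatorname{Re}\bigl(\varphi_je^{2\pi ikz/2^j}\bigr),\qquad z\in\Z/2^n\Z,
\]
satisfies $\E S(Z_n)\ge\varepsilon n$. Changing one digit $\xi_i$ changes $S(Z_n)$ by at most $2\pi D$. For uniform $z$, on the other hand, the terms of $S(z)$ are martingale differences bounded by $1$.

Put $B=\{S>\varepsilon n/2\}$ and $\gamma=\varepsilon^2/(80D^2)$. The bounded differences and Azuma--Hoeffding inequalities \cite{McD} give
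\[
\Pb(Z_n\notin B)\le e^{-\gamma n},\qquad\Pb(z\in B)\le e^{-\gamma n}.
\]
Thus $H(Z_n\bmod2^n)\le(1-\gamma)n+o(n)$, and so $g^+\ge\gamma$.

Also $\E[N_n(z)\mathbf 1_{z\notin B}]\le(3/2)^ne^{-\gamma n}$. With probability tending to one, therefore, $N_n(z-u)\le(3/2)^ne^{-\gamma n/2}$ for all $-p\le u<q$. Since always $N_n\le3^n$, Proposition \ref{pcode} gives $g^-\ge\gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tlower}]
Suppose that each of $kp$ and $kq$ is written as a signed sum of distinct powers of two, with at most $m$ terms in total. Suppose also that for every $j$ there is $0\le t\le t_0$ such that neither $j-t-1$ nor $j-t-2$ is an exponent used for $kp$. We claim that
\begin{equation}\label{elow}
g^\pm\ge e^{-Cm(t_0+1)}.
\end{equation}

First, $P(v)\le2(\|v_1\|+\|v_2\|)$ gives $D\le2m$. Where $P\le\frac14$ we have $W\ge1-\frac{4\pi^2}9P^2\ge e^{-2P}$. At most $8m$ of the points $v=2^{-j}kc_*$ have $P(v)>\frac14$. For these we use
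\[
3\sqrt{W(v)}\ge\bigl|2\cos\pi\|v_1\|-1\bigr|\ge3\bigl|\|v_1\|-\tfrac13\bigr|\ge2^{-t_0}/4.
\]
The last inequality holds because $v_1=2^{-j}kp$ is within $2^{-t}/4$ of $2^{-t}\Z$, whereas $\pm\frac13$ are at distance $2^{-t}/3$ from that set. Hence $\varepsilon^2\ge e^{-Cm(t_0+1)}$, and Lemma \ref{lgap} gives \eqref{elow}.

Take first the $k$ that defines $w$. Then $m=w$ and $t_0=2w$ are allowed, so $g^\pm\ge e^{-Cw^2}$.

Next, two of the $2^{L+1}$ numbers $\sum_{i=0}^L\epsilon_i8^i$, $\epsilon_i\in\{0,1\}$, are congruent modulo $p$. Their positive difference is a multiple $kp$ written with exponents divisible by $3$, and $kq\le h8^{L+1}$. So $m\le CL$ and $t_0=2$ are allowed, and $g^\pm\ge h^{-C}$.
\end{proof}

\end{document}
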